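\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\stm}[1]{\par\smallskip\noindent\textbf{#1.}\ }
\newcommand{\prf}{\par\smallskip\noindent\textit{Proof.}\ }
\newcommand{\eop}{\hfill$\square$\par\smallskip}

\begin{document}

\title{Exact cluster criterion for the absorbing phase of the one-dimensional hybrid contact process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the absorbing phase of the one-dimensional contact process with coherent branching $\Omega$, incoherent branching $\kappa$ and decay $\Gamma$. We prove that the density decays exponentially from all initial states if and only if a matrix inequality has a solution on some finite cluster. This gives rigorous lower bounds that converge to the critical point $\kappa_c$ at which exponential extinction ends. Explicit solutions show that $\kappa_c/\Gamma>3$, $2.5$ and $1.5$ for $\Omega/\Gamma\le0.1$, $0.4$ and $0.8$, respectively. The critical points $\kappa/\Gamma\approx0.99$ recently obtained by the coherent anomaly method therefore lie inside the absorbing phase, as does the whole mean-field line of discontinuous transitions. Throughout this phase, long rings have a uniform Liouvillian gap and the steady-state bootstrap is exact at a finite level.
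\end{abstract}

\maketitle

\section{Introduction}

Competition between coherent driving and dissipation can produce phase transitions in the steady state of an open quantum many-body system. Such transitions are hard to locate. There is no free energy to minimize, and exact calculations are limited to a few sites. Phase diagrams are therefore usually extrapolated from small clusters~\cite{Jin2016}, with no control over the error.

The classical contact process is the standard model of a transition into an absorbing state~\cite{Harris,Hinrichsen}. In one dimension its critical point is determined by the motion of the rightmost particle, called the edge~\cite{Durrett}. Ziezold and Grillenberger obtained a sequence of lower bounds by following finitely many sites behind the edge~\cite{ZG}. These results rely on monotonicity in the initial configuration, which is lost when a particle can also remove its neighbor~\cite{BDD}. For classical models without monotonicity, Sudbury used corrected edge positions to bound the threshold for survival of a finite population~\cite{Sudbury}.

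Marcuzzi \textit{et al.} introduced a version in which branching and coagulation occur both coherently, with amplitude $\Omega$, and incoherently, at rate $\kappa$, while particles decay at rate $\Gamma$~\cite{Marcuzzi}. This is the hybrid contact process (HCP), and its limit $\kappa=0$ is the quantum contact process (QCP). Simulations place the transition near $\kappa/\Gamma=6.2$ for $\Omega=0$~\cite{Marcuzzi} and near $\Omega/\Gamma=6$ for $\kappa=0$~\cite{Carollo,Gillman}. The critical line between these limits was estimated in Ref.~\cite{Jo}. Controlled results have come from bootstrap methods, which impose positivity and stationarity on reduced density matrices~\cite{Cho,Frias}. In this way Cho \textit{et al.} obtained numerical bounds on the critical coupling of the QCP~\cite{Cho}.

Recently Shang \textit{et al.}~\cite{Shang} analyzed the HCP with the mean-field (MF) and cluster mean-field (CMF) approximations and the coherent anomaly method (CAM)~\cite{Suzuki}. They found a discontinuous MF transition into a bistable region. For $\Omega/\Gamma=0.1$ and $0.4$ they reported continuous transitions of the infinite chain at $\kappa/\Gamma=0.9884$ and $0.9862$, with exponents $\beta=0.7962$ and $0.7865$.

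Here we replace the extrapolation by a cluster method that provably converges. We extend the edge method to Lindblad dynamics and show that it gives a necessary and sufficient condition for exponential extinction, for all $\Omega$ and $\kappa$ and without any monotonicity. We then solve the condition explicitly in a region containing every transition point reported in Ref.~\cite{Shang}. To our knowledge, neither such a criterion nor rigorous bounds with both $\Omega$ and $\kappa$ nonzero have been given before.

Section~\ref{model} defines the model. In Sec.~\ref{criterion} we state and prove the criterion, and in Sec.~\ref{spectrum} we apply it to the critical point, the Liouvillian gap and the bootstrap. The explicit bounds are derived in Sec.~\ref{bounds} and compared with the MF and CMF results in Sec.~\ref{cmf}. Section~\ref{summary} is a summary.

\section{The model}
\label{model}

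Each site $j\in\mathbb Z$ has an empty state $|0\rangle$ and an occupied state $|1\rangle$. We write $\sigma^+=|1\rangle\langle0|$, $n=\sigma^+\sigma^-$ and $q=1-n$. The master equation is
\begin{align}
\dot\rho&=-i[H,\rho]+\sum_J\Big(J\rho J^\dagger-\tfrac12\{J^\dagger J,\rho\}\Big),\\
H&=\Omega\sum_j\big(\sigma^x_jn_{j+1}+n_j\sigma^x_{j+1}\big).
\end{align}
The jump operators $J$ are $\sqrt\Gamma\sigma_j^-$ for each site and $\sqrt\kappa\,n_i\sigma_j^\pm$ for each ordered pair of neighbors. We take $\Omega,\kappa\ge0$, and set $\Gamma=1$ and $\lambda=\sqrt{\Omega^2+\kappa^2}$.

We work in the Heisenberg picture, after the rotation $\sigma^\pm\to\pm i\sigma^\pm$, which changes neither $n$ nor the dissipators. The generator is $\cG=\sum_j(\cD_j+\cB_{j,j+1})$, where $\cD(A)=\sigma^+A\sigma^--\frac12\{n,A\}$. The bond term $\cB$ is the sum of
\begin{align}
\cK(A\otimes B)={}&\Omega\,[A\otimes B,\,n\otimes(\sigma^+-\sigma^-)]\nonumber\\
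&+\kappa\,nAn\otimes(\sigma^+B\sigma^-+\sigma^-B\sigma^+)\nonumber\\
&-\tfrac\kappa2\{n,A\}\otimes B
\label{K}
\end{align}
and its mirror image. With $V=\Omega\sigma^x+\kappa(q-n)$, whose norm is $\lambda$, one finds
\begin{equation}
\cD(q)=n,\quad \cB(q\otimes q)=0,\quad \cB(1\otimes n)=n\otimes V.
\label{basic}
\end{equation}

We use two known facts about local Lindbladians~\cite{NVZ,BK}. First, the evolution $\cP^\Lambda_t$ on a finite chain or ring $\Lambda$ obeys the Lieb-Robinson bound
\begin{equation}
\|\cB_{j,j+1}\cP^\Lambda_tA\|\le C\|A\|e^{vt-d},
\label{LR}
\end{equation}
where $d\ge1$ is the distance between the bond and the support of $A$, and $C,v$ depend only on the rates. Second, $\cP_t^\Lambda$ converges as $\Lambda\to\mathbb Z$ to a strongly continuous semigroup $\cP_t$ of unital, completely positive maps on the quasilocal observables. Below, $C$ denotes a constant that may change from line to line.

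The largest occupation that any initial state can produce at time $t$ is
\begin{equation}
\varrho(t)=\|\cP_tn_0\|.
\end{equation}
We define the \textbf{absorbing phase} $\cA$ as the set of $(\Omega,\kappa)$ for which $\varrho(t)\le Ce^{-\gamma t}$ with some $\gamma>0$. The \textbf{critical point} is
\begin{equation}
\kappa_c(\Omega)=\inf\{\kappa\ge0:(\Omega,\kappa)\notin\cA\}.
\label{kc}
\end{equation}
In $\cA$ the vacuum is the only steady state. By Eq.~(\ref{LR}), the order parameter $\lim_{t\to\infty}\lim_{L\to\infty}\sum_j\langle n_j\rangle/L$ of Ref.~\cite{Shang} also vanishes there for all initial states. Thus neither an active phase nor bistability can occur below $\kappa_c$.

For a finite set $I$ let $E_I=\prod_{j\in I}q_j$ and $F_I=1-E_I\le\sum_{j\in I}n_j$. We call a Hermitian operator $a$ on $I$ \emph{null} if $a|0\cdots0\rangle=0$. In that case
\begin{equation}
\pm a\le\|a\|F_I.
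\label{null}
\end{equation}
All Hamiltonian terms and jump operators annihilate the vacuum, so each term of $\cG$ maps null operators to null operators.

\section{Edge criterion}
\label{criterion}

\subsection{The edge inequality}

Consider local operators on the half-line $j\le0$, and let $\cG^-$ be the generator of the half-line. Operators are aligned so that their last tensor factor sits at $j=0$. Thus $1\otimes a=a$, while $a\otimes q$ is $a$ moved one step to the left and followed by an empty site. Define
\begin{equation}
\cE(h)=\cG^-(h\otimes q).
\end{equation}
A \textbf{$k$-site certificate} consists of an operator $h\ge0$ on $k-2$ sites with $h-1$ null, a null operator $b$ on $k-1$ sites, and a number $c>0$, such that
\begin{equation}
\cE(h)+b\otimes q-b\ \ge\ c\,F_k .
\label{cert}
\end{equation}
Here $F_k=1-q^{\otimes k}$. This is a linear inequality between $2^k\times2^k$ matrices, so finding a certificate is a semidefinite program.

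To interpret Eq.~(\ref{cert}), note that $\sum_{x\ge1}h\otimes q^{\otimes x}$ counts the empty sites to the right of the edge, up to a bounded correction that may contain coherences. The terms with $b$ telescope in this sum. The inequality therefore says that the corrected edge retreats in every state.

For null operators we write $a\simeq a'$ if $a-a'=b-b\otimes q$, and $a\succeq a'$ if $a-a'\ge b-b\otimes q$, for some local null $b$. In particular $a\otimes q\simeq a$. Since $F_k=\sum_{x=0}^{k-1}n\otimes q^{\otimes x}$, we have
\begin{equation}
F_k\simeq kn,
\label{Fk}
\end{equation}
with $b$ on $k-1$ sites. Hence $F_k$ may be replaced by $n$ in Eq.~(\ref{cert}) without changing $k$, and a certificate exists exactly when $\cE(h)\succeq cn$ for some admissible $h$ and some $c>0$.

\stm{Theorem 1}\emph{For all $\Omega,\kappa\ge0$ the following are equivalent:}

(a) \emph{$(\Omega,\kappa)\in\cA$;}

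(b) \emph{$(1+\lambda T)\varrho(T)\le1/32$ for some $T>0$;}

(c) \emph{a $k$-site certificate exists for some $k$.}
\smallskip

We prove (c)$\Rightarrow$(b)$\Rightarrow$(a)$\Rightarrow$(c). The main step is the first, because a state of positive density has no edge. We show that a large hole grows, and that such holes are created in every state.

\subsection{The growth of holes}

For real $m\ge0$ let $Q_m$ be the projector onto states in which the sites $1-\lceil m\rceil,\dots,\lceil m\rceil$ are empty.

\stm{Lemma 1}\emph{If a certificate exists, there are $u,\epsilon,C>0$ such that, for all $m,t\ge0$,}
\begin{equation}
\cP_tQ_{m+ut}\ \ge\ Q_{3m}-Ce^{-\epsilon m}.
\label{grow}
\end{equation}

\prf
Write $a^{(x)}=a\otimes q^{\otimes x}$, and let $r$ be the number of consecutive empty sites ending at $j=0$. Then $1^{(x)}$ projects onto $r\ge x$, and $f_x=F_k^{(x-1)}$ projects onto $x-1\le r\le x+k-2$. Put $K=\max(1,\|h-1\|,\|b\|)$. For $x\ge1$, Eq.~(\ref{null}) gives
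\begin{equation}
\pm(h-1)^{(x)}\le Kf_x,\qquad\pm b^{(x)}\le Kf_x.
\label{Kf}
\end{equation}
By Eq.~(\ref{basic}), bonds between two factors $q$ do not contribute to $\cG^-h^{(x)}$. The decay terms on these factors are positive because $h\ge0$. Therefore
\begin{equation}
\cG^-h^{(x)}\ge\cE(h)^{(x-1)}\ge cf_x+b^{(x-1)}-b^{(x)}.
\label{hx}
\end{equation}

We average this inequality with slowly varying weights. Let $\phi(y)=(1+e^{-\epsilon y})^{-1}$ with $0<\epsilon\le1$, and $\pi_x=\phi(x-s)-\phi(x-1-s)$. Since $\phi'=\epsilon\phi(1-\phi)$ and $|\phi''|\le\epsilon\phi'$,
\begin{equation}
|\partial_s\pi_x|\le\epsilon\pi_x,\qquad|\pi_{x+1}-\pi_x|\le2\epsilon\pi_x.
\label{slow}
\end{equation}
Define
\begin{equation}
S(s)=\sum_{x\ge1}\pi_xh^{(x)}\ge0,\qquad W=\sum_{x\ge1}\pi_xf_x,
\end{equation}
and abbreviate $\varphi=\phi(r-s)$ and $\varphi'=\phi'(r-s)$. The operator $W$ is a function of $r$, and $e^{-\epsilon}\varphi'\le W\le ke^{\epsilon k}\varphi'$. Fix $\epsilon$ so small that $\epsilon K\le\min(c/4,1/2)$ and
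\begin{equation}
\tfrac23\varphi'\le W\le K^{-1}\varphi(1-\varphi).
\label{W}
\end{equation}
We have $\sum_{x\ge1}\pi_x1^{(x)}=\varphi-\phi(-s)$. Equations~(\ref{Kf}), (\ref{slow}) and (\ref{W}) then yield
\begin{gather}
\varphi^2-e^{-\epsilon s}\le S\le2\varphi-\varphi^2\le1,\label{sandwich}\\
\partial_sS\ge-\varphi'-\epsilon KW\ge-2W.
\end{gather}
Summing Eq.~(\ref{hx}) by parts gives
\begin{equation}
\cG^-S\ge(c-2\epsilon K)W-K\pi_1\ge\tfrac c2W-Ce^{-\epsilon s}.
\end{equation}
With $u=c/4$ we obtain $(\cG^-+u\partial_s)S\ge-Ce^{-\epsilon s}$.

Now let $\bar S$ be the mirror image of $S$ on the sites $j\ge1$, and let $\Pi=S\otimes\bar S$. Every term of $\Pi$ contains the factor $q_0q_1$, so $\cB_{0,1}\Pi=0$. Because $0\le S\le1$, it follows that $(\cG+u\partial_s)\Pi\ge-Ce^{-\epsilon s}$. The series may be differentiated term by term, since the weights decay exponentially and $\|\cG^-h^{(x)}\|=O(x)$. Integration gives
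\begin{equation}
\cP_t\Pi(s+ut)\ge\Pi(s)-Ce^{-\epsilon s}.
\end{equation}
Take $s=2m$. By Eq.~(\ref{sandwich}), $\Pi(2m)\ge Q_{3m}-6e^{-\epsilon m}$ and $\Pi(2m+ut)\le Q_{m+ut}+4e^{-\epsilon m}$. This proves Eq.~(\ref{grow}).
\eop

\subsection{Nucleation and global decay}

A lower bound on the probability of a hole would not be enough, since that probability may be smaller than the error in Eq.~(\ref{grow}). We need the hole to appear as a component of an incoherent mixture. We regard states as positive normalized functionals $\omega$ on the observables.

\stm{Lemma 2}\emph{For each finite interval $I$ there are $\delta,p>0$ with the following property. For every state $\omega$ there is a state $\omega'$ with $\omega\circ\cP_\delta\ge p\,\omega'$ and $\omega'(F_I)\le1/4$.}

\prf
Let $\zeta=8|I|$ and $n_X=\prod_{j\in X}n_j$. Choose $X\subseteq I$ to maximize $\zeta^{|X|}\omega(n_X)$. Comparison with the empty set and with the sets $X\cup\{j\}$ gives
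\begin{equation}
\omega(n_X)\ge\zeta^{-|I|},\qquad\omega(n_XF_{I\setminus X})\le\tfrac18\omega(n_X).
\label{X}
\end{equation}
Let $\cJ_j(A)=\sigma_j^+A\sigma_j^-$. The generator $\cG-\sum_{j\in X}\cJ_j$ describes evolution with no decay jump in $X$, and its semigroup is completely positive and strongly continuous. Hence all terms in the Dyson expansion of $\cP_\delta$ in these $\cJ_j$ are positive maps. Let $\Phi_\delta$ be the sum of the terms in which each $\cJ_j$, $j\in X$, occurs exactly once. As $\delta\to0$,
\begin{equation}
\delta^{-|X|}\Phi_\delta(1)\to n_X,\qquad\delta^{-|X|}\Phi_\delta(F_I)\to n_XF_{I\setminus X}
\end{equation}
in norm. There are finitely many sets $X$. By Eq.~(\ref{X}), a single $\delta\le1$, independent of $\omega$, therefore ensures that $\omega(\Phi_\delta1)\ge p:=\frac12(\delta/\zeta)^{|I|}$ and $\omega(\Phi_\delta F_I)\le\frac14\omega(\Phi_\delta1)$. Take $\omega'=\omega\circ\Phi_\delta/\omega(\Phi_\delta1)$.
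\eop

\noindent\textit{Proof of} (c)$\Rightarrow$(b).
Fix $m_0$ so that the error in Eq.~(\ref{grow}) is at most $1/4$, and apply Lemma 2 to the support of $Q_{3m_0}$. Then $\omega'(\cP_tQ_{m_0+ut})\ge1/2$. Since $\omega$ was arbitrary,
\begin{equation}
\cP_{\delta+t}Q_{ut}\ge p/2\qquad(t\ge0).
\label{hole}
\end{equation}
Now let $m\ge1$ be an integer, $Q=Q_{3m}$ and $A=\cP_tn_0$. From $n_0\le1-Q_{m+ut}$ and Lemma 1 we get $QAQ\le Ce^{-\epsilon m}$ for all $t$. The triangle inequality for the seminorm $B\mapsto\omega(B^\dagger AB)^{1/2}$ gives
\begin{equation}
\sqrt{\omega(A)}\le\sqrt{\varrho(t)\,\omega(1-Q)}+Ce^{-\epsilon m/2}.
\end{equation}
Apply this to a state that has already evolved for a time $\tau=\delta+3m/u$. By Eq.~(\ref{hole}),
\begin{equation}
\sqrt{\varrho(t+\tau)}\le\sqrt{1-p/2}\,\sqrt{\varrho(t)}+Ce^{-\epsilon m/2}.
\end{equation}
Iterating $m$ times shows that $\varrho(m\tau)$ is exponentially small in $m$. As $m\tau=O(m^2)$, condition (b) holds with $T=m\tau$ for large $m$.
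\eop

\noindent\textit{Proof of} (b)$\Rightarrow$(a).
This step adapts a standard argument for classical spin systems~\cite{Holley}. Equation~(\ref{basic}) gives $\cG n_j\le\lambda(n_{j-1}+n_{j+1})$. Hence $N=\sum_je^{-|j|}n_j$ obeys $\cG N\le6\lambda N$, and $A=\cP_Tn_0$ satisfies $0\le A\le e^{6\lambda T}N$. Let $I=[-\ell,\ell]$ with $\ell=\lceil6\lambda T\rceil+3$. Then
\begin{align}
A&\le2F_IAF_I+2E_IAE_I\nonumber\\
&\le2\varrho(T)\sum_{|j|\le\ell}n_j+2\sum_{|j|>\ell}e^{6\lambda T-|j|}n_j.
\end{align}
The coefficients add up to at most $24(1+\lambda T)\varrho(T)+1/8\le7/8$. Applying $\cP_t$ and using translation invariance, we find
\begin{equation}
\varrho(t+T)\le\tfrac78\varrho(t),
\label{contract}
\end{equation}
which gives (a).
\eop

\subsection{The construction of a certificate}
\label{converse}

\noindent\textit{Proof of} (a)$\Rightarrow$(c).
Let $T$ be large and let $I$ be an interval of $m=\lceil(\lambda+1)T\rceil$ sites. Let $\Lambda$ be $I$ extended by $\lceil(v+1)T\rceil$ sites on each side. The operator
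\begin{equation}
g=\frac1T\int_0^T\cP_t^\Lambda F_I\,dt
\end{equation}
is null, and $0\le g\le1$. Moreover
\begin{equation}
-\cG g=F_I/T-R,
\label{Gg}
\end{equation}
where $R$ is the sum of $T^{-1}\cP_T^\Lambda F_I$ and of the two bond terms at the ends of $\Lambda$ applied to $g$. In particular $R$ is null. By Eq.~(\ref{LR}) the bond terms have norm at most $Ce^{-T}$. The same bound and Duhamel's formula give $\|\cP_T^\Lambda F_I\|\le m\varrho(T)+CTe^{-T}$. Under (a), $\|R\|$ is thus exponentially small in $T$.

Set $h=(1-g)\otimes1$, which acts trivially on its last site, and $k=|\Lambda|+3=O(T)$. By Eq.~(\ref{basic}),
\begin{align}
\cE(h)&=-(\cG g)\otimes q+(1-g)\otimes(1\otimes n-n\otimes V)\nonumber\\
&\ge-(\cG g)\otimes q-\lambda\,n\otimes1.
\label{Eh}
\end{align}
This crude bound costs $\lambda\,n\otimes1\le\lambda F_2\simeq2\lambda n$. We therefore enlarge $I$ to $m=\lceil(2\lambda+1)T\rceil$ sites, which affects none of the estimates above.

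Insert Eq.~(\ref{Gg}) into Eq.~(\ref{Eh}). The term containing $F_I$ only decreases if all sites to the right of $I$ are projected onto the vacuum, so it is $\succeq F_m/T\simeq(m/T)n$. Also $R\otimes q\le\|R\|F_k\simeq k\|R\|n$. Altogether
\begin{equation}
\cE(h)\succeq\big(m/T-2\lambda-k\|R\|\big)n\ge\tfrac12n
\end{equation}
for large $T$. This completes the proof of Theorem 1.
\eop

\section{Critical point and Liouvillian spectrum}
\label{spectrum}

Let $\cA_k$ be the set of parameters that admit a $k$-site certificate. Define $\kappa_k(\Omega)$ by Eq.~(\ref{kc}) with $\cA_k$ in place of $\cA$.

\stm{Corollary 1}\emph{The set $\cA$ is open in the quadrant $\Omega,\kappa\ge0$. For every $\Omega$, the numbers $\kappa_k(\Omega)$ increase to $\kappa_c(\Omega)$.}

\prf
The sets $\cA_k$ increase with $k$, as is clear when $F_k$ is replaced by $n$ in Eq.~(\ref{cert}). They are open by Eq.~(\ref{null}), because $\cE(h)$ is null and continuous in the rates. Their union is $\cA$ by Theorem 1. For $\kappa<\kappa_c$, the compact segment $\{\Omega\}\times[0,\kappa]$ therefore lies in a single $\cA_k$.
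\eop

\stm{Corollary 2}\emph{At each point of $\cA$, the Liouvillian gap of a ring of $L$ sites stays bounded away from zero as $L\to\infty$.}

\prf
Choose $T$ for which the inequality in (b) is strict. By Eq.~(\ref{LR}) it also holds for the corresponding quantity $\varrho_L$ on every long enough ring. The proof of Eq.~(\ref{contract}) applies unchanged, with $|j|$ the distance on the ring. Any state is within trace distance $\sqrt{L\varrho_L(t)}$ of the vacuum at time $t$, so the gap is at least $\ln(8/7)/(2T)$.
\eop

The last consequence concerns the constraints used in the steady-state bootstrap~\cite{Cho,Frias}. It shows that a finite number of them already forces the density to be exactly zero.

\stm{Corollary 3}\emph{At each point of $\cA$ the following holds for all large $L$. Let $\rho$ be a density matrix on $L$ consecutive sites, with $\langle n_j\rangle$ independent of $j$ and $\langle\cG A\rangle=0$ for all $A$ on the $L-2$ inner sites. Then $\rho$ is the vacuum.}

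\prf
Take $A=g$ from Sec.~\ref{converse}. Equations~(\ref{Gg}) and (\ref{null}) give $0\ge(1/T-k\|R\|)\langle n\rangle$, and the bracket is positive for large $T$.
\eop

\section{Explicit bounds}
\label{bounds}

\stm{Theorem 2}\emph{The critical point of the HCP satisfies}
\begin{equation}
\kappa_c(\Omega)>\begin{cases}3,&\Omega\le0.1,\\2.5,&\Omega\le0.4,\\1.5,&\Omega\le0.8.\end{cases}
\label{main}
\end{equation}

For binary words $x,y$ we write $[x]=|x\rangle\langle x|$ and $(x|y)=|x\rangle\langle y|+|y\rangle\langle x|$. Two rules are used repeatedly. Words can be extended to the left, as in $[x]=[0x]+[1x]$. A common final $0$ can be deleted from a null term, since $a\otimes q\simeq a$.

\subsection{The simplest certificate}

We begin with a weaker bound that needs almost no calculation. Equation~(\ref{basic}) gives
\begin{equation}
\cE(1)\simeq[1]-\kappa[01]-\Omega(11|10),
\label{E1}
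\end{equation}
and $\cE(q)\simeq\cE(1)+[01]$. For any $s>0$ we have $\Omega(11|10)\le s[10]+(\Omega^2/s)[11]$. Since $[10]\simeq[1]=[01]+[11]$,
\begin{equation}
\cE(q)\succeq(1-s-\Omega^2/s)[11]+(2-\kappa-s)[01].
\end{equation}
Both coefficients can be made positive when
\begin{equation}
\Omega<\tfrac12,\qquad\kappa<\tfrac32+\tfrac12\sqrt{1-4\Omega^2}.
\label{simple}
\end{equation}
This region therefore lies in $\cA$. In particular $\kappa_c\ge1.8$ for $\Omega\le0.4$.

\subsection{A certificate with coherences}

To prove Theorem 2 we take $h=h_0\otimes q\otimes q$, where
\begin{equation}
h_0=1+\theta[11]-\alpha(11|10),
\end{equation}
with $\theta>0$, $\alpha\ge0$ and $\nu=\alpha^2/\theta\le1$. Then $h_0\ge1-\nu[10]\ge0$. Using Eq.~(\ref{basic}) and $[1001]+[10001]\le[001]$, we find
\begin{align}
\cE(h)&\simeq\cE(h_0)+h_0\otimes[01]+h_0\otimes[001]\nonumber\\
&\ge\cE(h_0)+[01]+(1-\nu)[001].
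\label{Eh0}
\end{align}
The remaining bond terms follow from Eq.~(\ref{K}):
\begin{align*}
\cB(n\otimes n)&=n\otimes V+V\otimes n,\\
\cB(n\otimes q)&=-n\otimes V,\\
\cB(n\otimes\sigma^x)&=\Omega\{2[10]-2[11]+(10|01)\}-\tfrac{3\kappa}2\,n\otimes\sigma^x,\\
\cB(\sigma^x\otimes q)&=-\Omega(11|00)-\tfrac\kappa2\,\sigma^x\otimes q.
\end{align*}
Apply the three bond terms and the decay terms to $1\otimes n\otimes n\otimes q$ and to $1\otimes n\otimes\sigma^x\otimes q$. The results are
\begin{align}
\cE([11])\simeq{}&-[111]-2[011]\nonumber\\
&+\kappa\{3[101]+2[001]-2[11]\}\nonumber\\
&+\Omega\{2(111|101)+(011|001)\nonumber\\
&\qquad+(011|010)\},\label{E2}\\
\cE\big((11|10)\big)\simeq{}&-(\tfrac32+2\kappa)(11|10)+(111|101)\nonumber\\
&+\kappa\{(101|100)-(111|110)\}\nonumber\\
&+\Omega\{2[01]+2(101|110)\nonumber\\
&\qquad+(001|010)\}.\label{E3}
\end{align}
In Eq.~(\ref{E3}) the terms $\pm\Omega(111|100)$ from the two outer bonds have canceled.

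Insert Eqs.~(\ref{E1}), (\ref{E2}) and (\ref{E3}) into Eq.~(\ref{Eh0}), and add $b\otimes q-b$ with
\begin{equation}
b=b_1[11]+b_2[01]+b_3[10]+b_4(11|10).
\end{equation}
This gives $\cE(h)\succeq M$, where $M$ is a null operator on three sites. It has two blocks, in the bases $(101,111,100,110)$ and $(001,011,010)$:
\begin{widetext}
\begin{equation}
M_1=\begin{pmatrix}
d_{101}-b_2&2\Omega\theta-\alpha&-\kappa\alpha&-2\Omega\alpha\\
2\Omega\theta-\alpha&d_{111}-b_1&0&w_1\\
-\kappa\alpha&0&b_3&b_4\\
-2\Omega\alpha&w_1&b_4&b_1-b_3
\end{pmatrix},\qquad
M_2=\begin{pmatrix}
d_{001}-b_2&\Omega\theta&-\Omega\alpha\\
\Omega\theta&d_{011}-b_1&w_2\\
-\Omega\alpha&w_2&b_2-b_3
\end{pmatrix},
\label{M}
\end{equation}
where
\begin{align*}
d_{101}&=2-\kappa(1-3\theta)-2\Omega\alpha,&
d_{111}&=1-(1+2\kappa)\theta,&
w_1&=(\tfrac32+3\kappa)\alpha-\Omega-b_4,\\
d_{001}&=3-\nu-\kappa(1-2\theta)-2\Omega\alpha,&
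d_{011}&=1-2(1+\kappa)\theta,&
w_2&=(\tfrac32+2\kappa)\alpha-\Omega(1-\theta)-b_4.
\end{align*}
\end{widetext}
If both blocks are positive definite, then $M\ge cF_3$ for some $c>0$, and $(\Omega,\kappa)\in\cA$.

\begin{table*}[t]
\caption{Parameters for which the matrices in Eq.~(\ref{M}) are positive definite. The pivots are the ratios of successive leading principal minors, rounded to four decimals. All matrix entries are terminating decimals, so each row can be checked in exact arithmetic.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccccccc}
$\Omega$&$\kappa$&$\theta$&$\alpha$&$b_1$&$b_2$&$b_3$&$b_4$&Pivots of $M_1$&Pivots of $M_2$\\
\hline
0.8&0&0.25&0.375&0.46&0.065&0.005&0&1.3350, 0.2895, 0.0050, 0.0085&1.7725, 0.0174, 0.0085\\
0.8&0.1&0.25&0.375&0.37&0.13&0.01&0.02&1.2450, 0.3295, 0.0089, 0.0166&1.6575, 0.0559, 0.0141\\[3pt]
0.8&0.1&0.15&0.3&0.45&0.2&0.01&0&1.2650, 0.3672, 0.0093, 0.0233&1.6500, 0.2113, 0.0449\\
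0.8&0.6&0.15&0.3&0.4&0.19&0.1&0.1&1.0000, 0.2664, 0.0672, 0.0517&1.3100, 0.1090, 0.0212\\[3pt]
0.8&0.6&0.125&0.16&0.34&0.35&0.03&0&1.0190, 0.3834, 0.0209, 0.0445&1.7392, 0.2543, 0.0434\\
0.8&1.5&0.125&0.16&0.28&0.22&0.12&0.1&0.5865, 0.2173, 0.0206, 0.0152&1.1942, 0.0866, 0.0309\\[3pt]
0.4&1.5&0.12&0.048&0.2&0.3&0.05&0&0.7016, 0.3167, 0.0425, 0.1100&1.5024, 0.1985, 0.1574\\
0.4&2.5&0.12&0.048&0.098&0.16&0.083&0.025&0.2016, 0.1706, 0.0068, 0.0061&0.8824, 0.0594, 0.0077\\[3pt]
0.1&2.5&0.121&0.011&0.1&0.2&0.05&0&0.2053, 0.1732, 0.0463, 0.0500&0.9018, 0.0528, 0.1449\\
0.1&3&0.121&0.011&0.025&0.033&0.022&0.002&0.0538, 0.1248, 0.0012, 0.0013&0.6898, 0.0068, 0.0030
\end{tabular}
\end{ruledtabular}
\end{table*}

\smallskip\noindent\textit{Proof of Theorem 2.}
In each row of Table~\ref{tab} we have $\nu\le1$ and all pivots are positive, so $M_1$ and $M_2$ are positive definite. The rows come in pairs with equal $\Omega$, $\theta$ and $\alpha$. With these fixed, the matrices are affine in $(\kappa,b_1,\dots,b_4)$, so they remain positive definite between the two rows of a pair. This covers $0\le\kappa\le1.5$ at $\Omega=0.8$, $1.5\le\kappa\le2.5$ at $\Omega=0.4$, and $2.5\le\kappa\le3$ at $\Omega=0.1$.

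To reach smaller $\Omega$, multiply $\Omega$, $\alpha$ and $b_4$ by $\xi\in[0,1]$. The diagonal entries of $M$ do not decrease. An off-diagonal entry is multiplied by $\xi^d$, where $d$ is the number of sites at which its two words differ. The matrix with entries $\xi^d$ is a principal submatrix of $\left(\begin{smallmatrix}1&\xi\\\xi&1\end{smallmatrix}\right)^{\otimes3}$, so it is positive semidefinite with unit diagonal. By the Schur product theorem, both blocks stay positive definite. The three closed rectangles in Eq.~(\ref{main}) thus lie in $\cA$. The inequalities are strict because $\cA$ is open.
\eop

\section{Mean-field and cluster mean-field approximations}
\label{cmf}

In the Bloch equations of Ref.~\cite{Shang}, the active solutions have $\langle\sigma^x\rangle=0$, and $z=\langle\sigma^z\rangle$ obeys
\begin{equation}
4\Omega^2z(z+1)+(1+2\kappa z)(\tfrac12+2\kappa+\kappa z)=0.
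\end{equation}
The discontinuous MF transition occurs for $\kappa\le1/2$, where the discriminant vanishes:
\begin{equation}
2\Omega^4-(1+2\kappa-4\kappa^2)\Omega^2+2\kappa^4=0.
\end{equation}
This forces $\Omega^2\le5/8<0.8^2$. By Theorem 2, the whole line lies inside the absorbing phase of the chain.

The same is true of the CAM critical points $(\Omega,\kappa)=(0.1,0.9884)$ and $(0.4,0.9862)$, for which Eq.~(\ref{simple}) already suffices. The steady-state density vanishes identically near both points. The fitted values $\beta\approx0.79$ therefore do not describe a transition of the infinite chain.

The limit $\Omega=0$ shows why larger CMF clusters need not help. In that scheme the end sites of an $L$-site cluster flip at an extra rate $\kappa F^n$, and the field is fixed by $\langle n_1\rangle=F^n$. To first order $\langle n_1\rangle=\chi_LF^n$, where $\chi_L/\kappa$ is the mean total time for which site 1 is occupied, summed over single seeds at the two ends. A nonzero self-consistent solution exists as soon as $\chi_L>1$. This condition does not require any length or time to diverge.

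Indeed, for $\Omega=0$ and any $L\ge2$, let
\begin{equation}
f=\frac{n_1(2+4\kappa-\kappa n_2)}{2(1+\kappa)^2}.
\end{equation}
On the isolated cluster $\cG f\ge-n_1$, as one checks on the configurations of the first three sites; equality holds on $101$ and $110$. Integrating over time from a seed at site 1 gives
\begin{equation}
\chi_L\ge\frac{\kappa(1+2\kappa)}{(1+\kappa)^2}.
\end{equation}
The right-hand side exceeds 1 for $\kappa>(1+\sqrt5)/2$. The CMF threshold thus stays below $1.62$ for every $L\ge2$, whereas $\kappa_c(0)>3$.

\section{Summary}
\label{summary}

We have shown that exponential extinction in the one-dimensional HCP, including its purely quantum limit, is equivalent to a matrix inequality on a finite cluster. The inequality expresses the retreat of the edge, and it gives lower bounds that converge to the critical point as the cluster grows. Explicit solutions yield $\kappa_c>3\Gamma$ at $\Omega=0.1\Gamma$ and $\kappa_c>2.5\Gamma$ at $\Omega=0.4\Gamma$. They exclude the CAM critical points and the MF transition lines of Ref.~\cite{Shang}.

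The explicit bounds use a two-parameter ansatz and are not expected to be sharp. They remain well below the simulation estimates quoted in the Introduction, and at $\kappa=0$ we do not claim to improve on the numerical bound of Ref.~\cite{Cho}. We have not proved that an active steady state appears immediately above $\kappa_c$. The order and the exponents of the true transition are also left open.

\end{document}
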